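\documentclass{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\begin{document}

\newtheorem{twr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\newtheorem{pr}{Proposition}

\title{Eigenspaces and signatures of entanglement witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entanglement witness has both positive and negative eigenvalues, and their numbers $p$ and $q$ are not independent. We find all pairs $(p,q)$ which occur for $k$-Schmidt witnesses, for every $k$ and all dimensions of the two subsystems. In particular $p \ge k^2 + k\lceil 2\sqrt{q}\,\rceil$, and this bound is attained for every $q$ in large enough dimensions. For $k=1$ each allowed pair is realized by the partial transpose of an explicit state, which solves the inertia problem for partial transposes in all dimensions. The classification rests on a necessary and sufficient condition for three subspaces to be the positive, null and negative subspaces of a witness. We also classify the signatures of multipartite witnesses and state the consequences for $k$-positive maps.
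\end{abstract}

\section{Introduction}

Many tasks of quantum information processing require entangled states, so one needs ways of certifying that a prepared state is entangled. This can be done by measuring a single observable, an \textit{entanglement witness}, whose mean value is non-negative in all separable states and negative in the state at hand \cite{Hor,Terh}. We ask which subspaces can carry the positive and the negative eigenvalues of such an observable, and what their dimensions can be.

Except in Section \ref{multi}, the system has two parts and its Hilbert space is $\mathcal{H} = \mathbb{C}^{d_1} \otimes \mathbb{C}^{d_2}$ with $d_1 \le d_2$. Using orthonormal bases $\{e_i\}$ and $\{f_j\}$ of the factors, we identify $\mathcal{H}$ with the space of $d_1 \times d_2$ matrices. The vector $x \otimes y$ becomes $xy^T$, and the inner product becomes $\langle M | N \rangle = \mathrm{Tr}\, M^\dagger N$. The Schmidt rank of a vector is then the rank of a matrix. Throughout, $1 \le k < d_1$ and
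\begin{displaymath}
m = d_1 - k, \qquad n = d_2 - k .
\end{displaymath}
The vectors of Schmidt rank at most $k$ form the cone
\begin{displaymath}
\mathcal{S}_k = \{ XY^T : \ X \in \mathbb{C}^{d_1 \times k}, \ Y \in \mathbb{C}^{d_2 \times k} \}.
\end{displaymath}
States which are not mixtures of such vectors are detected by the following observables \cite{TerhHor,Sanp}. We number them as in \cite{Sar}.

\begin{df}
A Hermitian operator $W$ is a $k$-Schmidt witness ($k$-SW) if $\langle \Psi | W | \Psi \rangle \ge 0$ for all $\Psi \in \mathcal{S}_k$ and $W$ has a negative eigenvalue. A $1$-SW is an entanglement witness.
\end{df}

The spectral theorem gives an orthogonal decomposition $\mathcal{H} = V_+ \oplus V_0 \oplus V_-$ into the positive subspace, the kernel and the negative subspace of $W$. The \textit{signature} of $W$ is the pair $(p,q) = (\dim V_+, \dim V_-)$. Together with $\dim V_0 = d_1d_2 - p - q$ it is also called the inertia.

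These subspaces were studied by Sarbicki \cite{Sar}. He gave necessary conditions on them and proposed a stronger set of conditions as sufficient. He proved that $q \le mn$, that $p \ge d_1d_2 - mn$ if the kernel meets $\mathcal{S}_k$ only in zero, and that every two-qubit witness has signature $(3,1)$. For $k=1$, Johnston \cite{John} showed that $q = mn$ is attained by the partial transpose of a state (see also \cite{Rana}).

The remaining signatures have been studied one system at a time. Shen, Chen and Zhao \cite{SCZ} listed the inertias of partial transposes for $d_1 = 2$. The case $d_1 = d_2 = 3$ was settled by Feng et al.\ \cite{Feng} and Liang et al.\ \cite{Liang}, and the latter paper also considers $d_1=3$, $d_2=4$. For general $k$, a theorem of Timoney on elementary operators \cite{Tim} says that a $k$-SW has rank at least $(k+1)^2$. An and Lee \cite{AnLee} proved that a $k$-SW is invertible when $d_1 = d_2 = k+1$. Inequalities for the sizes of the eigenvalues, which we do not treat, can be found in \cite{JP,RDJ}. To our knowledge, no classification of signatures in general dimensions was available, even for $k=1$.

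Our main result, Theorem \ref{sign}, gives this classification for all $d_1$, $d_2$ and $k$. Theorem \ref{PT} shows that for $k=1$ the same list describes partial transposes of states. The starting point is an exact condition on the three subspaces, Theorem \ref{crit}. It replaces the two sets of conditions of \cite{Sar}, neither of which turns out to be sufficient (Example \ref{hankel}).

\section{The main theorems}

For a subspace $V \subset \mathcal{H}$ with orthogonal projector $P$, let $\mathcal{Z}_V$ be the closure of $P\mathcal{S}_k$. It is a closed cone in $V$. By $\mathrm{ord}$ we denote the order of vanishing at $t=0$, with $\mathrm{ord}\, 0 = \infty$.

\begin{twr}
Let $\mathcal{H} = V_+ \oplus V_0 \oplus V_-$ be an orthogonal decomposition with $V_- \ne \{0\}$. Put $V = V_+ \oplus V_-$, and let $P_\pm$ project onto $V_\pm$. The following are equivalent.
\begin{enumerate}
\item Some $k$-SW has positive subspace $V_+$ and negative subspace $V_-$.
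\item For all positive semidefinite $W_\pm$ with ranges $V_\pm$, the operator $\lambda W_+ - W_-$ is a $k$-SW for all large $\lambda$.
\item $\mathcal{Z}_V \cap V_- = \{0\}$.
\item $\mathrm{ord}\, P_- \Phi \ge \mathrm{ord}\, P_+ \Phi$ for every curve $\Phi(t) = X(t) Y(t)^T$, where $X(t)$ and $Y(t)$ are polynomial matrices with $k$ columns.
\end{enumerate}
\label{crit}
\end{twr}

\textbf{Proof:}
Clearly (ii) implies (i).

(i) $\Rightarrow$ (iii). The witness satisfies $W = PWP$. Its quadratic form is therefore non-negative on $P\mathcal{S}_k$, and by continuity on $\mathcal{Z}_V$. On $V_- \setminus \{0\}$ the form is negative.

(iii) $\Rightarrow$ (ii). The unit vectors of $\mathcal{Z}_V$ form a compact subset of $V$ disjoint from $V_-$. On this set $\langle \Psi | W_+ | \Psi \rangle \ge c$ for some $c>0$. If $\lambda \ge \|W_-\|/c$, the form of $\lambda W_+ - W_-$ is non-negative on $\mathcal{Z}_V$, and hence on $\mathcal{S}_k$.

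(i) $\Rightarrow$ (iv). By (i) there is a constant $C$ such that $\|P_-\Psi\| \le C \|P_+\Psi\|$ on $\mathcal{S}_k$. Put $\Psi = \Phi(t)$ and let $t \to 0$.

(iv) $\Rightarrow$ (iii). Suppose that $\mathcal{Z}_V$ contains a non-zero vector of $V_-$. Then the ratio $\|P_+\Psi\|/\|P_-\Psi\|$ takes arbitrarily small values on $\mathcal{S}_k$. Since it is invariant under scaling, the origin lies in the closure of the set
\begin{displaymath}
\{ (X,Y,\epsilon) : \ \epsilon \in \mathbb{R}, \ \|P_+(XY^T)\|^2 < \epsilon \|P_-(XY^T)\|^2 \}.
\end{displaymath}
This set is defined by a strict real polynomial inequality. By the curve selection lemma \cite[Lemma 3.1]{Milnor}, there is a real analytic curve $(X(t),Y(t),\epsilon(t))$ which starts at the origin and lies in the set for small $t>0$. For $\Phi = XY^T$ the order $r$ of $P_-\Phi$ is finite, and $\mathrm{ord}\, P_+\Phi > r$ because $\epsilon(t) \to 0$. Truncating the Taylor series of $X$ and $Y$ after degree $r$ does not change $\Phi$ modulo $t^{r+1}$. This gives a polynomial curve violating (iv).
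$\square$

Condition (iv) is a form of the arc criterion for integral dependence on an ideal \cite{LJT}. The necessary conditions of \cite{Sar} come from curves with $X$ and $Y$ of degree at most one.

The advantage of (iii) is that $\mathcal{Z}_V$ depends only on the range of the witness. We can therefore fix the range and ask how large $V_-$ can be. Two standard facts will be used \cite{Mum,Harris}.
\begin{itemize}
\item[(A)] The closure of the image of a complex polynomial map is an algebraic set. Its dimension is the maximal rank of the differential of the map.
\item[(B)] If $\mathcal{Z}$ is an algebraic cone in a complex vector space $V$, then the largest dimension of a subspace of $V$ meeting $\mathcal{Z}$ only in zero is $\dim V - \dim \mathcal{Z}$.
\end{itemize}
For $X \in \mathbb{C}^{d_1 \times k}$ and $Y \in \mathbb{C}^{d_2 \times k}$ define
\begin{eqnarray*}
K(X,Y) = \{ M \in V : \ X^T M = 0, \ MY = 0 \}, \\
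\nu(V) = \min_{X,Y} \dim K(X,Y).
\end{eqnarray*}
The minimum is attained on a dense Zariski open set of pairs $(X,Y)$. Thus $\nu(V)$ is the dimension of the intersection of $V$ with a generic product subspace whose factors have dimensions $m$ and $n$.

\begin{twr}
A $k$-SW with range $V$ and exactly $q$ negative eigenvalues exists if and only if $1 \le q \le \nu(V)$.
\label{range}
\end{twr}

\textbf{Proof:}
The cone $\mathcal{Z}_V$ is the closure of the image of the map $(X,Y) \mapsto P(XY^T)$. At the complex conjugate point $(\bar{X},\bar{Y})$, the image of the differential consists of the vectors $P(X'\bar{Y}^T + \bar{X}Y'^T)$ with $X'$ and $Y'$ arbitrary. For $M \in V$ we have
\begin{displaymath}
\langle X'\bar{Y}^T + \bar{X}Y'^T | M \rangle = \mathrm{Tr}(X'^\dagger M Y) + \mathrm{Tr}(\bar{Y}' X^T M).
\end{displaymath}
The orthogonal complement of this image in $V$ is therefore $K(X,Y)$, and (A) gives $\dim \mathcal{Z}_V = \dim V - \nu(V)$. By (B), a subspace $V_- \subset V$ of dimension $q$ with $\mathcal{Z}_V \cap V_- = \{0\}$ exists exactly when $q \le \nu(V)$. Now apply Theorem \ref{crit}.
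$\square$

For $V = \mathcal{H}$ one has $\nu(V) = mn$, which gives the bound of \cite{Sar}. To compare $\nu(V)$ with $\dim V$ in general, we use a lemma which goes back to Flanders \cite{Flan}.

\begin{lem}
Let $L_0, L_1$ be linear maps between the same finite-dimensional spaces. If $\mathrm{rank}(L_0 + tL_1) \le \mathrm{rank}\, L_0$ for all $t$, then $L_1(\ker L_0) \subset \mathrm{Im}\, L_0$.
\label{flanders}
\end{lem}

\textbf{Proof:}
Let $L_0u_1, \dots, L_0u_r$ be a basis of $\mathrm{Im}\, L_0$. Suppose that $L_0u = 0$ and $L_1u \notin \mathrm{Im}\, L_0$. For small $t \ne 0$ the $r+1$ vectors $(L_0+tL_1)u_i$ and $(L_0+tL_1)u/t = L_1u$ are linearly independent. This contradicts the assumption.
$\square$

Fix $V$, and consider two families of linear maps defined on $V$:
\begin{displaymath}
T_{X,Y}(M) = (X^TM, \ MY), \qquad R_{X,Y}(M) = X^TMY .
\end{displaymath}
Let $\Omega$ be the set of pairs $(X,Y)$ at which $X$, $Y$, $T_{X,Y}$ and $R_{X,Y}$ all have their largest possible ranks. It is Zariski open and dense. On $\Omega$ the space $K(X,Y) = \ker T_{X,Y}$ has dimension $\nu(V)$. Denote by $A(X,Y) \subset \mathbb{C}^{d_1}$ the span of all columns of the matrices in $K(X,Y)$, and by $B(X,Y) \subset \mathbb{C}^{d_2}$ the span of all their rows.

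\begin{lem}
Let $\nu(V) \ge 1$ and $(X,Y) \in \Omega$. Let $a$ and $b$ be the dimensions of $A = A(X,Y)$ and $B = B(X,Y)$. Then $1 \le a \le m$, $1 \le b \le n$, $\nu(V) \le ab$, and
\begin{equation}
\dim V - \nu(V) \ge k^2 + k(a+b).
\label{key}
\end{equation}
If equality holds in (\ref{key}), then for every $N \in V$ with $X^TNY = 0$ the rows of $X^TN$ lie in $B$ and the columns of $NY$ lie in $A$.
\label{keylem}
\end{lem}

\textbf{Proof:}
Write $T$, $R$, $K$ for $T_{X,Y}$, $R_{X,Y}$, $K(X,Y)$. The first three claims follow from the inclusions $\{0\} \ne K \subset A \otimes B$, $A \subset \ker X^T$ and $B \subset \ker Y^T$.

The map $T$ depends linearly on the pair $(X,Y)$ and has maximal rank. Lemma \ref{flanders} with $L_0 = T$ and $L_1 = T_{X',Y'}$ gives
\begin{equation}
(X'^TM, \ MY') \in \mathrm{Im}\, T \quad \mbox{for all } M \in K \mbox{ and all } X', Y'.
\label{first}
\end{equation}
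These pairs span the space $E = (\mathbb{C}^k \otimes B) \oplus (A \otimes \mathbb{C}^k)$, which has dimension $k(a+b)$. Now $R = \sigma \circ T$, where $\sigma(N_1,N_2) = N_1Y$. The map $\sigma$ vanishes on $E$, because $B \subset \ker Y^T$. Hence $E \subset \ker \sigma \cap \mathrm{Im}\, T = T(\ker R)$, and
\begin{equation}
\mathrm{rank}\, T = \dim T(\ker R) + \mathrm{rank}\, R \ge k(a+b) + \mathrm{rank}\, R .
\label{second}
\end{equation}

Next we show that $R$ is onto. Take a non-zero $M \in K$ and arbitrary $X'$, $Y'$. By (\ref{first}) there is $N \in V$ with
\begin{displaymath}
X^TN = X'^TM, \qquad NY = 0 .
\end{displaymath}
In particular $N \in \ker R$. Apply Lemma \ref{flanders} again, this time to $R_{X,Y+tY'} = R + tR_{X,Y'}$. It shows that $X'^TMY' = X^TNY'$ belongs to $\mathrm{Im}\, R$. Choose vectors $\xi, \eta$ with $\xi^TM\eta = 1$. For $X' = \xi u^T$ and $Y' = \eta v^T$ we get $uv^T \in \mathrm{Im}\, R$, with $u,v \in \mathbb{C}^k$ arbitrary. So $\mathrm{rank}\, R = k^2$.

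Since $\mathrm{rank}\, T = \dim V - \nu(V)$, inequality (\ref{second}) is (\ref{key}). Equality means that $T(\ker R) = E$, which is the last claim.
$\square$

For $1 \le q \le mn$ define
\begin{displaymath}
s(q) = \min \{ a+b : \ a, b \in \mathbb{N}, \ a \le m, \ b \le n, \ ab \ge q \}.
\end{displaymath}

\begin{twr}
A $k$-SW of signature $(p,q)$ exists on $\mathbb{C}^{d_1} \otimes \mathbb{C}^{d_2}$ if and only if
\begin{equation}
1 \le q \le mn \qquad \mbox{and} \qquad k^2 + k\, s(q) \le p \le d_1d_2 - q .
\label{list}
\end{equation}
Moreover,
\begin{equation}
s(q) = \left\{ \begin{array}{ll} \lceil 2\sqrt{q}\, \rceil & \mbox{for } q \le m^2, \\ m + \lceil q/m \rceil & \mbox{for } q > m^2 . \end{array} \right.
\label{sq}
\end{equation}
\label{sign}
\end{twr}

\textbf{Proof:}
Let $W$ be a $k$-SW with range $V$. Theorem \ref{range} and Lemma \ref{keylem} give $a \le m$ and $b \le n$ such that
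\begin{equation}
q \le \nu(V) \le ab, \qquad p \ge \dim V - \nu(V) \ge k^2 + k(a+b).
\label{chain}
\end{equation}
This proves that (\ref{list}) is necessary.

For the converse, call $D \subset \{1,\dots,d_1\} \times \{1,\dots,d_2\}$ a \textit{diagram} if together with a cell $(i,j)$ it contains all cells $(i',j')$ with $i' \le i$ and $j' \le j$. We first construct a diagram with $p+q$ cells, at least $q$ of which satisfy $i,j>k$. Let $a,b$ attain the minimum $s(q)$. From the rectangle $\{1,\dots,k+a\} \times \{1,\dots,k+b\}$ take the $k^2 + k(a+b)$ cells with $i \le k$ or $j \le k$. Add $q$ of its remaining $ab$ cells, row by row and from left to right. By (\ref{list}) the resulting diagram has at most $p+q \le d_1d_2$ cells. Enlarge it, each time by a minimal cell of the complement, until it has exactly $p+q$ cells.

Let $V_D$ be spanned by the vectors $e_i \otimes f_j$ with $(i,j) \in D$. For generic $X$ and $Y$ the upper $k \times k$ blocks are invertible. Then $\ker X^T$ has a basis $e'_i \in e_i + \mathrm{span}\{e_1,\dots,e_k\}$, $i>k$, and $\ker Y^T$ has a basis $f'_j \in f_j + \mathrm{span}\{f_1,\dots,f_k\}$, $j>k$. If $(i,j) \in D$ and $i,j>k$, then $e'_i \otimes f'_j \in V_D$, because $D$ is a diagram. These vectors are linearly independent and lie in $K(X,Y)$. So $\nu(V_D) \ge q$, and Theorem \ref{range} gives a $k$-SW of signature $(p,q)$.

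It remains to prove (\ref{sq}). Always $a+b \ge 2\sqrt{ab} \ge 2\sqrt{q}$. If $q \le m^2$, put $l = \lceil 2\sqrt{q}\, \rceil \le 2m$. The numbers $a = \lfloor l/2 \rfloor$ and $b = \lceil l/2 \rceil$ are admissible, since $ab = \lfloor l^2/4 \rfloor \ge q$. If $q > m^2$, the function $a + q/a$ decreases on $(0,m]$, so $a+b \ge m + q/m$. Here $a = m$ and $b = \lceil q/m \rceil \le n$ are admissible.
$\square$

In particular $p \ge k^2 + 2k\sqrt{q}$ for every $k$-SW. Equality is possible only for witnesses which live on a square subsystem.

\begin{twr}
If a $k$-SW has $p = k^2 + 2k\sqrt{q}$, then $c = \sqrt{q}$ is an integer, and the range of the witness is a product subspace $A_0 \otimes B_0$ with $\dim A_0 = \dim B_0 = k + c$.
\label{rigid}
\end{twr}

\textbf{Proof:}
Let $V$ be the range. At each point of $\Omega$ all the inequalities in (\ref{chain}), and also $a+b \ge 2\sqrt{ab}$, must be equalities. Hence $a=b=c$, the space $K(X,Y)$ equals $A(X,Y) \otimes B(X,Y)$, and the last claim of Lemma \ref{keylem} applies.

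Let $(X,Y)$ and $(X',Y)$ lie in $\Omega$, and suppose that $X'^Tu \ne 0$ for some $u \in A(X,Y)$. For $v \in B(X,Y)$ the matrix $N = uv^T$ lies in $V$ and satisfies $NY=0$. By Lemma \ref{keylem} at $(X',Y)$, the rows of $(X'^Tu)v^T$ lie in $B(X',Y)$, so $v \in B(X',Y)$. Comparing dimensions, $B(X,Y) = B(X',Y)$. Given two points $(X_1,Y)$ and $(X_2,Y)$ of $\Omega$, a generic $X'$ serves for both. Thus $B(X,Y) = B(Y)$ depends only on $Y$. By symmetry $A(X,Y) = A(X)$ depends only on $X$.

Let $A_0$ be the sum of all the spaces $A(X)$. It is already the sum of finitely many of them, $A(X_1), \dots, A(X_l)$. The matrices $Y$ with $(X_i,Y) \in \Omega$ for all $i$ form a dense open set. Let $B_0$ be the sum of the spaces $B(Y)$ over this set. Then $A_0 \otimes B_0 \subset V$.

For generic $X$ the space $A_0 \cap \ker X^T$ has dimension $\max(\dim A_0 - k, 0)$ and contains $A(X)$. Therefore $\dim A_0 \ge k+c$, and likewise $\dim B_0 \ge k+c$. Since $\dim V = p+q = (k+c)^2$, the theorem follows.
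$\square$

Let $\Gamma$ denote transposition in the second subsystem. If $\rho$ is a state and $\rho^\Gamma$ has a negative eigenvalue, then $\rho^\Gamma$ is an entanglement witness. These special witnesses already exhaust the list for $k=1$. The construction below treats each diagonal of the coefficient matrix separately, as do the constructions of entangled subspaces in \cite{Sar,John,CMW}.

\begin{twr}
Let $q \ge 1$. A state $\rho$ on $\mathbb{C}^{d_1} \otimes \mathbb{C}^{d_2}$ such that $\rho^\Gamma$ has signature $(p,q)$ exists if and only if (\ref{list}) holds with $k=1$. The state can be chosen real and of rank $p+q$.
\label{PT}
\end{twr}

\textbf{Proof:}
Necessity follows from Theorem \ref{sign}. For sufficiency take the diagram $D$ from the proof of that theorem. It has $p+q$ cells, and at least $q$ of them satisfy $i,j \ge 2$. Split $D$ into its non-empty diagonals $D_\delta = \{ (i,j) \in D : j-i = \delta \}$. Each of them has exactly one cell with $i=1$ or $j=1$, so $\sum_\delta (|D_\delta| - 1) \ge q$. Choose subsets $C_\delta \subset D_\delta$ with $|C_\delta| = q_\delta + 1$, where $q_\delta \ge 0$ and $\sum_\delta q_\delta = q$.

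Define a real symmetric matrix $G$ whose rows and columns are labelled by all $d_1d_2$ cells. Its diagonal entry is $1$ at each cell of $D$. Its entry between two distinct cells of the same $C_\delta$ is $2$. All other entries vanish. The block of $G$ on $C_\delta$ has the simple eigenvalue $2q_\delta+1$ and the eigenvalue $-1$ with multiplicity $q_\delta$. So $G$ has signature $(p,q)$, and the same is true of
\begin{displaymath}
W = \Delta G \Delta, \qquad \mbox{where } \Delta (e_i \otimes f_j) = 5^{-ij} e_i \otimes f_j .
\end{displaymath}

A non-zero off-diagonal entry of $W$ joins two cells $(i,j)$ and $(i+u,j+u)$ of $D$, with $u \ne 0$, and equals $2 \cdot 5^{-ij-(i+u)(j+u)}$. Partial transposition moves it to the position joining $(i,j+u)$ and $(i+u,j)$. Both of these cells lie in $D$, because $D$ is a diagram. Furthermore,
\begin{displaymath}
ij + (i+u)(j+u) = i(j+u) + (i+u)j + u^2 .
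\end{displaymath}
It follows that $W^\Gamma = \Delta G' \Delta$, where $G'$ is real symmetric, is supported on $V_D$, and has diagonal entries $1$ on $D$. For each $u \ne 0$, a row of $G'$ contains at most one corresponding off-diagonal entry, and its value is $2 \cdot 5^{-u^2}$. The off-diagonal entries of a row therefore sum to at most
\begin{displaymath}
4 \sum_{u \ge 1} 5^{-u^2} < 4 \sum_{u \ge 1} 5^{-u} = 1 .
\end{displaymath}
By diagonal dominance $G'$ is positive definite on $V_D$. Hence $\rho = W^\Gamma / \mathrm{Tr}\, W$ is a state with the required properties.
$\square$

For $q=0$ every $1 \le p \le d_1d_2$ is realized by a diagonal state. All inertias of partial transposes of bipartite states are thus determined.

\section{Propositions and examples}

The lower bound on $p$ has a form which does not involve the dimensions.

\begin{pr}
Every $k$-SW satisfies
\begin{equation}
p \ge k^2 + k \lceil 2\sqrt{q}\, \rceil, \qquad \mbox{and hence} \qquad \mathrm{rank}\, W \ge (k+\sqrt{q})^2 .
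\label{free}
\end{equation}
The first bound is attained whenever $d_1 \ge k + \sqrt{q}$. Both bounds also hold for bounded witnesses on infinite-dimensional spaces. In particular, a witness with a finite-dimensional positive subspace has finite rank.
\label{dimfree}
\end{pr}

\textbf{Proof:}
In finite dimensions this is contained in Theorem \ref{sign}. In general, let $p$ be finite and let the form of $W$ be negative definite on a subspace of finite dimension $q' \ge 1$. After a small perturbation of its basis, we may assume that this subspace lies in a finite-dimensional product subspace. The compression of $W$ to the latter is a $k$-SW with at most $p$ positive and at least $q'$ negative eigenvalues. So (\ref{free}) holds for $q'$, and therefore for $q$.
$\square$

Replacing $\sqrt{q}$ by $1$ in the rank bound gives Timoney's theorem \cite{Tim}. By Theorem \ref{rigid}, a $k$-SW with only $k^2+2k$ positive eigenvalues is supported on a subsystem $\mathbb{C}^{k+1} \otimes \mathbb{C}^{k+1}$. For instance, an entanglement witness with three positive eigenvalues is a two-qubit witness embedded in a larger space. For partial transposes with $d_1=2$ this was shown in \cite{SCZ}.

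\begin{pr}
A $k$-SW with the maximal number $mn$ of negative eigenvalues is invertible.
\end{pr}

\textbf{Proof:}
We have $s(mn) = m+n$, so $p+q \ge k^2 + k(m+n) + mn = d_1d_2$.
$\square$

For $m=n=1$ this is the result of \cite{AnLee}, which includes the two-qubit case of \cite{Sar}.

\begin{ex}
In small dimensions Theorem \ref{sign} gives the following values. For each $q$, every $p$ from the least value up to $d_1d_2-q$ occurs.
\end{ex}

\begin{center}
\begin{tabular}{cclc}
\hline
$(d_1,d_2)$ & $k$ & least $p$ for $q = 1, 2, \dots$ & number of signatures \\
\hline
$(2,d)$ & 1 & $3, 4, \dots, d+1$ & $(d-1)^2$ \\
$(3,3)$ & 1 & $3, 4, 5, 5$ & 13 \\
$(3,4)$ & 1 & $3, 4, 5, 5, 6, 6$ & 28 \\
$(4,4)$ & 1 & $3, 4, 5, 5, 6, 6, 7, 7, 7$ & 58 \\
$(4,4)$ & 2 & $8, 10, 12, 12$ & 16 \\
\hline
\end{tabular}
\end{center}

The first two rows agree with the lists found for partial transposes in \cite{SCZ,Feng,Liang}.

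We now compare Theorem \ref{crit} with the conditions of \cite{Sar}. For a vector $\Psi$ with column space $A_\Psi$ and row space $B_\Psi$, put $\tilde{V}_\Psi = A_\Psi \otimes \mathbb{C}^{d_2} + \mathbb{C}^{d_1} \otimes B_\Psi$. Apart from $V_- \ne \{0\}$, the conditions are:
\begin{itemize}
\item[(a)] $\mathcal{S}_k \cap (V_0 \oplus V_-) \subset V_0$;
\item[(b)] $\tilde{V}_\Psi \cap (V_0 \oplus V_-) \subset V_0$ for all $\Psi \in \mathcal{S}_k \cap V_0$;
\item[(c)] $V_- \perp \tilde{V}_\Psi$ for all $\Psi \in \mathcal{S}_k \cap V_0$.
\end{itemize}
Theorem 1 of \cite{Sar} says that (a) and (b) are necessary. Theorem 2 of \cite{Sar}, in the arXiv version, states that (a) and the stronger condition (c) are sufficient. Its proof assumes that an infimum over a non-compact set depends continuously on a parameter. The next example shows that the statement fails.

\begin{ex}
Let $k=1$ and $d_1=d_2=d \ge 3$, and number the basis vectors from $0$ to $d-1$. Put $h_r = \sum_{i+j=r} e_i \otimes f_j$ and
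\begin{displaymath}
V_0 = \mathrm{span} \{ h_0, \dots, h_{2d-4} \}, \quad V_- = \mathbb{C} h_{2d-3}, \quad V_+ = (V_0 \oplus V_-)^\perp .
\end{displaymath}
Conditions (a), (b) and (c) hold, but no witness has these subspaces. Moreover, every curve violating condition (iv) of Theorem \ref{crit} has $\mathrm{ord}\, P_+\Phi \ge 2d-2$.
\label{hankel}
\end{ex}

\textbf{Proof:}
Take a non-zero vector $\sum_r c_r h_r \in V_0 \oplus V_-$, and let $r$ be the largest index with $c_r \ne 0$. If $r \ge 1$, its matrix has a $2 \times 2$ minor equal to $c_{r-1}c_{r+1} - c_r^2 = -c_r^2 \ne 0$. So the only product vectors in $V_0 \oplus V_-$ are the multiples of $h_0$, and (a) holds. The space $\tilde{V}_{h_0}$ consists of the matrices supported in row $0$ and column $0$. It is orthogonal to $h_{2d-3}$, so (c) and (b) hold.

For $x(t) = (1,t,\dots,t^{d-1})^T$ the curve $\Phi(t) = x(t)x(t)^T = \sum_r t^r h_r$ satisfies
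\begin{displaymath}
P_-\Phi = t^{2d-3} h_{2d-3}, \qquad P_+\Phi = t^{2d-2} h_{2d-2} .
\end{displaymath}
This violates (iv), so there is no witness.

Finally, let $\Phi = x(t)y(t)^T$ satisfy $P_+\Phi \equiv 0$ modulo $t^l$, where $1 \le l \le 2d-3$. We show that $P_-\Phi \equiv 0$ modulo $t^l$. After dividing $x$ and $y$ by powers of $t$ and lowering $l$ accordingly, we may assume that $\Phi(0) \ne 0$. Then $\Phi(0)$ is a multiple of $h_0$. Working modulo $t^l$, we can normalize $x_0 \equiv y_0 \equiv 1$, and we have $y_1(0)=0$. The product $x_iy_j$ depends only on $i+j$ modulo $t^l$, which gives $x_i \equiv y_i \equiv y_1^i$. The coefficient of $h_{2d-3}$ is then $y_1^{2d-3} \equiv 0$.
$\square$

Thus condition (iv) cannot be restricted to any order of vanishing which is independent of the dimension.

\section{Conditions on signatures of multipartite witnesses}
\label{multi}

Now let $\mathcal{H} = \mathbb{C}^{d_1} \otimes \dots \otimes \mathbb{C}^{d_r}$, with no ordering of the dimensions assumed. For a partition $\pi$ of $\{1,\dots,r\}$, let $\mathcal{S}_\pi$ be the cone of vectors $\bigotimes_{S \in \pi} \psi_S$ which factorize over the blocks of $\pi$. Given a non-empty family $\Pi$ of partitions, a \textit{$\Pi$-witness} is a Hermitian operator which has a negative eigenvalue and whose form is non-negative on $\mathcal{S}_\pi$ for all $\pi \in \Pi$. The partition into single parties gives the ordinary multipartite witnesses. The family of all partitions into two blocks gives the witnesses of genuine multipartite entanglement.

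A \textit{diagram} is now a subset $D \subset \prod_l \{1,\dots,d_l\}$ which is closed under lowering any coordinate. As before, $V_D$ is the span of the corresponding basis vectors. Let $D_S$ be the projection of $D$ onto the coordinates in $S$, and put
\begin{displaymath}
h_\pi(D) = 1 + \sum_{S \in \pi} (|D_S| - 1).
\end{displaymath}

In place of Lemma \ref{keylem} we use degeneration to a subspace fixed by triangular matrices. This is the standard device behind generic initial ideals, and it was applied to ranks of Hermitian forms in \cite{GLV}. The subspaces $V_D$ for two parties also appear in \cite{RDJ}.

\begin{twr}
Let $q \ge 1$. A $\Pi$-witness of signature $(p,q)$ exists if and only if there is a diagram $D$ with $|D| = p+q$ and $h_\pi(D) \le p$ for all $\pi \in \Pi$.
\label{many}
\end{twr}

\textbf{Proof:}
For a subspace $V$ with projector $P$, let $\delta_\pi(V)$ be the dimension of the closure of $P\mathcal{S}_\pi$. The equivalence of (i)--(iii) in Theorem \ref{crit} used only the fact that $\mathcal{S}_k$ is a cone, so it holds for $\bigcup_{\pi \in \Pi} \mathcal{S}_\pi$. By (A) and (B), a subspace $V$ of dimension $p+q$ is therefore the range of a $\Pi$-witness of signature $(p,q)$ if and only if
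\begin{equation}
\delta_\pi(V) \le p \quad \mbox{for all } \pi \in \Pi .
\label{delta}
\end{equation}

Let $D$ be a diagram as in the theorem. The projection of $\bigotimes_S \psi_S$ onto $V_D$ involves only those coordinates of $\psi_S$ which are labelled by $D_S$. So $P\mathcal{S}_\pi$ is a linear image of the cone of product vectors in $\bigotimes_S \mathbb{C}^{|D_S|}$. This cone has dimension $h_\pi(D)$. Hence $V_D$ satisfies (\ref{delta}).

Conversely, suppose that the set $\mathcal{G}$ of $(p+q)$-dimensional subspaces satisfying (\ref{delta}) is non-empty. For a non-zero $\Psi = \bigotimes_S \psi_S$, let $\mathcal{T}_\Psi$ be the tangent space of $\mathcal{S}_\pi$ at $\Psi$. It is spanned by the vectors obtained from $\Psi$ by changing one factor. By (A), $\delta_\pi(V)$ is the maximum over $\Psi$ of $\dim P\mathcal{T}_\Psi$. The latter is the rank of the matrix $\langle t_i | v_j \rangle$, formed from bases $\{t_i\}$ of $\mathcal{T}_\Psi$ and $\{v_j\}$ of $V$.

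It follows that $\mathcal{G}$ is cut out by the vanishing of minors, so it is a closed subvariety of the Grassmannian. It is invariant under every $g \in GL(d_1) \times \dots \times GL(d_r)$, because $\langle t | gv \rangle = \langle g^\dagger t | v \rangle$ and $g^\dagger \mathcal{T}_\Psi = \mathcal{T}_{g^\dagger \Psi}$. By Borel's theorem, a connected solvable algebraic group acting on a non-empty projective variety has a fixed point \cite[Theorem 10.4]{Borel}. So some $V \in \mathcal{G}$ is invariant under all tensor products of invertible upper triangular matrices.

The diagonal matrices act on the basis vectors of $\mathcal{H}$ by distinct characters, so this $V$ is spanned by basis vectors. Invariance under triangular matrices then shows that $V = V_D$ for a diagram $D$. Take $\Psi = e_1 \otimes \dots \otimes e_1$. The space $\mathcal{T}_\Psi$ is spanned by the basis vectors whose indices equal $1$ outside a single block of $\pi$. Exactly $h_\pi(D)$ of these lie in $V_D$. Therefore $h_\pi(D) \le \delta_\pi(V_D) \le p$.
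$\square$

For ordinary multipartite witnesses the condition can be made explicit.

\begin{pr}
Let $q \ge 1$. An operator of signature $(p,q)$ which is non-negative on all fully product vectors exists if and only if there are integers $1 \le a_l \le d_l$ such that
\begin{displaymath}
1 + \sum_l (a_l - 1) \le p \qquad \mbox{and} \qquad p+q \le \prod_l a_l .
\end{displaymath}
In particular $p+q \le 2^{p-1}$, whatever the number of parties and their dimensions. For $r$ qubits the exact condition is $p+q \le 2^{\min(p-1,r)}$.
\end{pr}

\textbf{Proof:}
Given $D$ as in Theorem \ref{many}, take $a_l = |D_{\{l\}}|$. Given the numbers $a_l$, take any diagram with $p+q$ cells inside $\prod_l \{1,\dots,a_l\}$. The bound $2^{p-1}$ follows from $a \le 2^{a-1}$, which is an equality for $a=1,2$.
$\square$

The largest value of $q$ allowed here, $\prod_l d_l - \sum_l (d_l-1) - 1$, was known before \cite{JLP} (see also \cite{WangChen}).

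\begin{ex}
The signatures of witnesses of genuine three-qubit entanglement are the pairs $(p,q)$ with $p \ge 5$, $q \ge 1$ and $p+q \le 8$.
\end{ex}

\textbf{Proof:}
Let $h$ be the maximum of $h_\pi(D)$ over the three partitions into two blocks. If no cell of $D$ has two coordinates equal to $2$, then $h = |D|$. If $D$ is a face of the cube, then again $h = |D|$. These diagrams have at most four cells and give no witness. Every other diagram contains a face together with a further cell, and has $h=5$.
$\square$

\section{Translation to positive maps between matrix algebras}

A hermiticity-preserving map $\Lambda: \mathcal{B}(\mathbb{C}^{d_1}) \to \mathcal{B}(\mathbb{C}^{d_2})$ can be written as
\begin{equation}
\Lambda(\rho) = \sum_{i=1}^{p} A_i \rho A_i^\dagger - \sum_{j=1}^{q} B_j \rho B_j^\dagger ,
\label{kraus}
\end{equation}
with the $p+q$ matrices $A_i$, $B_j$ linearly independent. By Sylvester's law of inertia, $(p,q)$ is the signature of the operator $W_\Lambda = \sum_{i,j} |e_i\rangle\langle e_j| \otimes \Lambda(|e_i\rangle\langle e_j|)$ of Jamio\l kowski and Choi \cite{Jam,Choi}. The map is completely positive exactly when $q=0$. It is $k$-positive exactly when the form of $W_\Lambda$ is non-negative on $\mathcal{S}_k$ \cite{SSZ}. Theorems \ref{sign} and \ref{PT} and Proposition \ref{dimfree} therefore give the following two statements.

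\begin{pr}
Let $q \ge 1$. A $k$-positive map of the form (\ref{kraus}) exists if and only if $(p,q)$ satisfies (\ref{list}). For $k=1$ it can be chosen to be a completely positive map followed by transposition.
\end{pr}

\begin{pr}
If the map (\ref{kraus}) is $k$-positive and $q \ge 1$, then $k \le \sqrt{p+q} - \sqrt{q}$.
\end{pr}

Timoney's bound \cite{Tim} reads $k \le \sqrt{p+q} - 1$ in this notation.

\section{Conclusions}

Three orthogonal subspaces are the positive, null and negative subspaces of a $k$-Schmidt witness exactly when the negative subspace avoids the closure of the projection of $\mathcal{S}_k$ onto the range. From this condition we obtained the complete list of signatures for all $k$ and all dimensions. The same list describes $k$-positive maps and, for $k=1$, partial transposes of states. For more than two parties the list is explicit for ordinary witnesses, and it is given by a finite combinatorial test for the other types considered. Our results concern only the signs of the eigenvalues, and the full inverse eigenvalue problem of \cite{JP} is not solved here. It would also be interesting to know which signatures occur for optimal and for indecomposable witnesses.

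\end{document}
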